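\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sR}{{}^{*}\!R}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{subsection}

\begin{document}

\title[Complexity of Simple Modules for Finite General Linear Groups]
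{\bf Complexity of Simple Modules for Finite General Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} In this paper we determine the support varieties of all simple modules in blocks of $GL_{n}(q)$ with
abelian defect groups, in every non-defining characteristic. We show that a block has abelian defect groups if and only if
each of its simple modules has the largest complexity that the block allows. The proof needs no knowledge of decomposition
numbers. We also compute the complexity of many simple modules in the remaining blocks, including all of them in
characteristic two, and of all unipotent standard modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $\ell>0$. The
\emph{complexity} $c(M)$ of a $kG$-module $M$ is the rate of growth of its minimal projective resolution. It equals the
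dimension of the support variety $\cV_{G}(M)$, and by the work of Alperin--Evens, Carlson and Avrunin--Scott \cite{AE,Car,AS}
it is detected on elementary abelian subgroups. If $M$ lies in a block with defect group $D$ then
\begin{equation}\label{E:bound}
\cV_{G}(M)\subseteq \res^{*}(\cV_{D}(k))\qquad\text{and}\qquad c(M)\leq \operatorname{rank}D,
\end{equation}
where $\operatorname{rank}D$ is the largest rank of an elementary abelian subgroup of $D$.

A basic problem is to decide when equality holds for a simple module. The first case to consider is that of abelian $D$, where
every simple module has vertex $D$ by a theorem of Kn\"orr \cite{Kn}. Even here the answer is delicate. For odd $\ell$, Lim and
Tan \cite{LiT} showed that the simple module $D^{(\ell+1,1^{\ell-1})}$ of the symmetric group has complexity one, although its
defect group is elementary abelian of rank two. They also proved that equality holds for the other simple modules of weight two,
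and in Rouquier blocks of abelian defect. Other families of modules for symmetric groups are treated in \cite{HN,He}.

\subsection{} This paper is about the groups $GL_{n}(q)$ with $\ell\nmid q$. Let $e$ be the order of $q$ modulo $\ell$. The
problem reduces to unipotent blocks, where the simple modules $D(\lambda)$ are labelled by the partitions of $n$. The rank of a
defect group of the block of $D(\lambda)$ is the $e$-weight $w(\lambda)$, and this group is abelian precisely when
$w(\lambda)<\ell$.

Lower bounds for support varieties in Lie theory are usually extracted from a character formula. This is the case in the work of
Nakano, Parshall and Vella on Weyl modules \cite{NPV}, and in that of Drupieski, Nakano and Parshall on simple modules
\cite{DNP}. However, the Brauer characters of the $D(\lambda)$ are not known in general, even for $w(\lambda)<\ell$, and
Williamson's counterexamples to the James conjecture \cite{Wi} warn against expecting a uniform formula in that range. Rouquier
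blocks of abelian defect are Morita equivalent to wreath products \cite{Tu}, which makes their simple modules accessible. The
derived equivalences of Chuang and Rouquier \cite{CR} connect them with the other unipotent blocks, but do not preserve simple
modules. To our knowledge, the complexity of the simple modules in a general block of $GL_{n}(q)$ with abelian defect groups has
remained unknown.

\subsection{} Our main goal is to settle this question. We prove (Theorem~\ref{T:abelian}) that a block of $kGL_{n}(q)$ has
abelian defect groups if and only if equality holds in \eqref{E:bound} for all of its simple modules. The main step applies to
blocks of arbitrary defect (Theorem~\ref{T:simple}):
\begin{equation}\label{E:main}
c(D(\lambda))=w(\lambda)\quad\text{whenever every component of the $e$-quotient of $\lambda$ is $\ell$-restricted.}
\end{equation}

In Section 2, we recall the relation between $GL_{n}(q)$ and the $q$-Schur algebra. In Section 3, we prove that the simple modules
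in \eqref{E:main} have non-zero $\Ext$-groups, over the $q$-Schur algebra, with a certain tensor product of Frobenius twists. Apart
from its highest weight, the only property of a simple module that we use is that the centre acts on it by scalars. We pass to a
$2$-periodic category attached to a central element. There the blocks break into smaller pieces, and this prevents the cancellation
which may occur in the ordinary Euler characteristic.

The periodic category is built from the cohomology operator of Gulliksen and Eisenbud \cite{Gu,Ei}, in the differential graded form
used by Avramov and Buchweitz \cite{AB}. Its role is analogous to that of torus localization, seen through the Koszul duality of
\cite{GKM}. The connection between Frobenius twists and rim hooks has been used before by Leclerc and Thibon \cite{LT} and by
Cha\l upnik \cite{Ch}.

In Section 4, we show that a single non-zero $\Ext$-group of this kind forces maximal growth of cohomology on a Levi subgroup.
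Finally, in Section 5, we deduce the results stated above. We also reduce the computation of $c(D(\lambda))$ to $e$-restricted
$\lambda$, which gives a complete answer when $e=1$, and we show that all unipotent standard modules have maximal complexity.
We do not determine $c(D(\lambda))$ when $\lambda$ is $e$-restricted and some component of its $e$-quotient is not
$\ell$-restricted. This case occurs only in blocks with non-abelian defect groups.

\section{General linear groups and $q$-Schur algebras}

\subsection{Notation: } Throughout, $q$ is a prime power, $k$ is an algebraically closed field of prime characteristic
$\ell\nmid q$, and $e$ is the order of $q$ in $k^{\times}$. Thus $e$ is prime to $\ell$. Modules are finitely generated. We use the
following standard properties of complexity, together with \eqref{E:bound} (cf. \cite[Chapter 5]{Ben}).

\begin{itemize}
\item[(2.1.1)] $c(M)$ is the largest dimension of a rank variety $V_{E}(M)$, for $E$ an elementary abelian $\ell$-subgroup. If $E'$
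has index $\ell$ in $E$ then $V_{E'}(M)$ is the intersection of the cone $V_{E}(M)$ with a linear hyperplane.
\item[(2.1.2)] Complexity does not increase under restriction or passage to a direct summand. It is preserved by induction, by
restriction to a subgroup of index prime to $\ell$, and by Morita equivalence. It is additive on outer tensor products of non-zero
modules.
\item[(2.1.3)] For any module $M'$, the rate of growth of $\Ext^{\bullet}_{kG}(M',M)$ is at most $c(M)$.
\end{itemize}

A partition $\lambda$ is \emph{$m$-restricted} if $\lambda_{i}-\lambda_{i+1}<m$ for all $i$. The \emph{content} of the node
$b=(i,j)$ is $\operatorname{ct}(b)=j-i$. We write $\unrhd$ for the dominance order, $s_{\lambda}$ for the Schur function and $p_{e}$
for the power sum. Cores, quotients and weights are as in \cite[Section 2.7]{JK}; we recall them in Section 3.5. For $e=1$ the core
is empty, the quotient is $\lambda$ itself, and $w(\lambda)=|\lambda|$.

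\subsection{The $q$-Schur algebra: } References for this subsection are \cite[Chapter 1]{BDK}, \cite{Do} and \cite{Ma}. Fix an
integer $N$ which is at least as large as every degree that occurs. Let $R$ be a commutative ring, $t\in R^{\times}$ and $V=R^{N}$.
The Hecke algebra $H_{n}$, with generators $T_{i}$ satisfying $(T_{i}-t)(T_{i}+1)=0$, acts on the right of $V^{\otimes n}$. Here
$T_{i}$ acts by a fixed operator on the factors $i$ and $i+1$, and the weight spaces are the permutation modules of $H_{n}$. Set
$$S_{n}(R,t)=\End_{H_{n}}(V^{\otimes n}),\qquad S_{n}=S_{n}(k,q).$$
The algebra $S_{n}(R,t)$ is split quasi-hereditary for the dominance order on partitions of $n$. It is free over $R$, as are its
Weyl modules $\Delta_{R}(\lambda)$, and both commute with base change.

Over $k$ we write $\Delta(\lambda)$, $\nabla(\lambda)$ and $L(\lambda)$ for the Weyl, dual Weyl and simple modules of highest weight
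$\lambda$. We identify the class $[Y]$ of a module with its character, so that $[\Delta(\lambda)]=[\nabla(\lambda)]=s_{\lambda}$. If
$\langle\ ,\ \rangle$ is the form for which the $s_{\lambda}$ are orthonormal, then
\begin{equation}\label{E:euler}
\sum_{i}(-1)^{i}\dim\Ext^{i}_{S_{n}}(Y,Y')=\langle [Y],[Y']\rangle .
\end{equation}
The inclusion $S_{a+b}\subseteq S_{a}\otimes S_{b}$ defines the tensor product of modules. For a composition $\nu$, the module
$Z^{\nu}=\Delta((\nu_{1}))\otimes\Delta((\nu_{2}))\otimes\cdots$ is projective, and $\Hom(Z^{\nu},Y)$ is the weight space $Y_{\nu}$.

Every partition has a unique expansion
\begin{equation}\label{E:digits}
\lambda=\lambda^{-}+\sum_{i\geq 0}e\ell^{i}\lambda^{[i]}
\end{equation}
with $\lambda^{-}$ an $e$-restricted partition (empty if $e=1$) and each $\lambda^{[i]}$ an $\ell$-restricted partition. Steinberg's
tensor product theorem states that
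\begin{equation}\label{E:steinberg}
L(\lambda)\cong L(\lambda^{-})\otimes\bigotimes_{i\geq 0}L(e\ell^{i}\lambda^{[i]}).
\end{equation}
Moreover, the weights of $L(e\ell^{i}\nu)$ are $e\ell^{i}$ times those of the simple $GL_{N}(k)$-module of highest weight $\nu$. If
$\nu$ is $\ell$-restricted, then the latter module has $(1^{|\nu|})$ as a weight \cite[Section 6.4]{Gr2}. We set
$$C=L((e)),\qquad\text{so that}\qquad [C]=p_{e}.$$

\subsection{Unipotent blocks: } Let $G_{n}=GL_{n}(q)$, with Borel subgroup $B_{n}$. Let $I_{n}$ be the annihilator in $kG_{n}$ of
the permutation module $k[G_{n}/B_{n}]$, and put $A_{n}=kG_{n}/I_{n}$. For a standard Levi subgroup
$H=G_{n_{1}}\times\dots\times G_{n_{a}}$, Harish-Chandra induction and restriction are denoted by $R_{H}$ and $\sR_{H}$. We need
the following theorem, which builds on work of Dipper--James \cite{DJ} and Takeuchi \cite{Ta}. It is the case $\sigma=1$ of
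\cite[Sections 3.4, 3.5, 4.1, 4.2]{BDK}.

\begin{itemize}
\item[(2.3.1)] There are equivalences $\beta:S_{n}\text{-mod}\rightarrow A_{n}\text{-mod}$ with
$\beta(V^{\otimes n})\cong k[G_{n}/B_{n}]$ and
$$\beta(Y_{1}\otimes\dots\otimes Y_{a})\cong R_{H}(\beta Y_{1}\boxtimes\dots\boxtimes\beta Y_{a}).$$
\item[(2.3.2)] The \emph{standard module} $W(\lambda):=\beta\Delta(\lambda)$ is a reduction modulo $\ell$ of the unipotent character
labelled by the conjugate partition $\lambda'$.
\end{itemize}

The modules $D(\lambda):=\beta L(\lambda)$ are the simple modules in the unipotent blocks of $kG_{n}$. Note that in this labelling the
trivial module is $D((1^{n}))$. The blocks are described as follows \cite{FS1,Br}.

\begin{itemize}
\item[(2.3.3)] $D(\lambda)$ and $D(\mu)$ lie in the same block if and only if $\lambda$ and $\mu$ have the same $e$-core. If
$w=w(\lambda)$, then a Sylow $\ell$-subgroup of $G_{ew}$ is a defect group. It has rank $w$, and it is abelian if and only if $w<\ell$.
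\end{itemize}

In particular, if $\kappa$ is an $e$-core then $W(\kappa)=D(\kappa)$ is projective.

\subsection{Harish-Chandra restriction: } Put $A_{H}=A_{n_{1}}\otimes\dots\otimes A_{n_{a}}$. Every $A_{n}$-module is a subquotient
of a direct sum of copies of $k[G_{n}/B_{n}]$. By the Mackey formula, $\sR_{H}$ sends $k[G_{n}/B_{n}]$ to a direct sum of copies of
$k[H/(H\cap B_{n})]$. It follows that $\sR_{H}$ takes $A_{n}$-modules to $A_{H}$-modules. Similarly $R_{H}$ takes $A_{H}$-modules to
$A_{n}$-modules. These functors are exact and adjoint, so
\begin{equation}\label{E:adjoint}
\Ext^{\bullet}_{A_{n}}(R_{H}M',M)\cong\Ext^{\bullet}_{A_{H}}(M',\sR_{H}M).
\end{equation}
Let $Y$ be an $S_{n}$-module, and let $Y'$ be the $S_{n_{1}}\otimes\dots\otimes S_{n_{a}}$-module which corresponds to
$\sR_{H}\beta Y$. Applying \eqref{E:adjoint} to the modules $Z^{\nu}$ gives
\begin{equation}\label{E:weights}
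\dim Y'_{(\nu^{1},\dots,\nu^{a})}=\dim Y_{\nu},
\end{equation}
where $\nu$ is the concatenation of the compositions $\nu^{1},\dots,\nu^{a}$, with zero parts omitted.

Unipotent radicals have order prime to $\ell$. Hence $\sR_{H}M$ is a direct summand of the restriction of $M$ to $H$, and (2.1.2)
shows that
\begin{equation}\label{E:HC}
c(\sR_{H}M)\leq c(M),\qquad c(R_{H}M')=c(M').
\end{equation}

\section{Separating Weyl modules}

\subsection{The central element: } In this section we assume that $e\geq 2$. Choose elements $a_{j}\in k$, for $j\in\Z/e\Z$, which
are linearly independent over $\F_{\ell}$. Choose a polynomial $\varphi\in k[x]$ with
$$\varphi(q^{j})=0\quad\text{and}\quad q^{j}\varphi'(q^{j})=a_{j}\qquad(j\in\Z/e\Z).$$
Let $\cO=k[[\pi]]$, $t=q(1+\pi)$ and $\widetilde{S}_{n}=S_{n}(\cO,t)$. Then $\widetilde{S}_{n}/\pi\widetilde{S}_{n}=S_{n}$, and both
algebras have finite global dimension.

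The Jucys--Murphy elements of $H_{n}$ are $J_{1}=1$ and $J_{i+1}=t^{-1}T_{i}J_{i}T_{i}$. The element $\sum_{i}\varphi(J_{i})$ is
central in $H_{n}$, so it acts on $V^{\otimes n}$ as a central element $\widetilde{z}_{n}$ of $\widetilde{S}_{n}$. Let $z_{n}$ be its
image in $S_{n}$. Over the fraction field of $\cO$ the Hecke algebra is semisimple, and the $J_{i}$ act on the seminormal basis through
$t$ raised to the contents. Therefore $\widetilde{z}_{n}$ acts on $\Delta_{\cO}(\lambda)$ by the scalar
\begin{equation}\label{E:gamma}
\omega_{\lambda}=\sum_{b\in\lambda}\varphi(t^{\operatorname{ct}(b)})\equiv\pi\,\gamma(\lambda)\pmod{\pi^{2}},
\qquad\text{where}\quad\gamma(\lambda):=\sum_{b\in\lambda}\operatorname{ct}(b)\,a_{\operatorname{ct}(b)}\in k.
\end{equation}
In particular $z_{n}$ annihilates every $\Delta(\lambda)$ and every $L(\lambda)$. So it is nilpotent, and it also annihilates
$\nabla(\lambda)$, whose endomorphisms are scalars. The next result says that $z_{n}$ commutes with tensoring by $C$.

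\begin{prop}\label{P:commute} For every $S_{n}$-module $Y$, the element $z_{n+e}$ acts on $Y\otimes C$ as $z_{n}\otimes 1$.
\end{prop}

\begin{proof} The assertion is an identity in $S_{n}\otimes\End_{k}(C)$, so it is enough to check it on the faithful module
$Y=V^{\otimes n}$.

We first realize $C$ inside $V^{\otimes e}$. Consider the natural map from the invariants to the coinvariants of $V^{\otimes e}$, for the
character $T_{i}\mapsto q$ of $H_{e}$. In weight $\nu$ both spaces are one-dimensional, and the map is multiplication by the Gaussian
multinomial coefficient $[e]!/\prod[\nu_{i}]!$. This vanishes in $k$ unless $\nu$ has a single non-zero part. The image thus has
character $p_{e}$, and so it is $C$. Consequently, if we put $M=V^{\otimes(n+e)}$ and
$$M^{+}=\{m\in M:\ mT_{i}=qm\ \text{ for } n<i<n+e\},\qquad M^{-}=\sum_{n<i<n+e}M(T_{i}-q),$$
then $V^{\otimes n}\otimes C=M^{+}/(M^{+}\cap M^{-})$.

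Set $X_{i}=J_{n+i}$ for $1\leq i\leq e$. The operator $z_{n+e}-z_{n}\otimes 1$ is induced by the symmetric polynomial
$\sum_{i}\varphi(X_{i})$. It is nilpotent, being a difference of commuting nilpotent operators. It therefore suffices to prove that each
elementary symmetric polynomial $\sigma_{a}=\sigma_{a}(X_{1},\dots,X_{e})$ acts on $V^{\otimes n}\otimes C$ by a scalar.

Suppose that $0<a<e$. The $X_{i}$ and the $T_{n+i}$ satisfy the relations of the affine Hecke algebra of rank $e$. Consider that algebra
over $\Z[v^{\pm1}]$ with an indeterminate parameter $v$, writing $T_{i}$ for $T_{n+i}$. Let $\mathbf{1}$ be the generator of the right
module induced from the character $T_{i}\mapsto v$ of the finite Hecke algebra. This module is free of rank one over the ring of
polynomials in the $X_{i}^{\pm 1}$. For a polynomial $g$ the Bernstein relation gives
$$\mathbf{1}\,g\,(T_{i}-v)=\mathbf{1}\,(vX_{i}-X_{i+1})\,\frac{g-s_{i}g}{X_{i+1}-X_{i}},$$
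where $s_{i}$ exchanges $X_{i}$ and $X_{i+1}$. Two things follow. The span of the $\mathbf{1}g$, with $g$ a squarefree monomial of degree
$a$, is stable under the $T_{i}$. Also, $\mathbf{1}g$ is annihilated by all $T_{i}-v$ only if $g$ is symmetric. Let $y$ be the sum of the
standard basis elements of the finite Hecke algebra, so that $yT_{i}=vy$. Then $\mathbf{1}X_{1}\cdots X_{a}\,y$ is a scalar multiple of
$\mathbf{1}\sigma_{a}$. To find the scalar, apply the character $T_{i}\mapsto v$, $X_{i}\mapsto v^{i-1}$. It sends $y$ to $[e]!$, the
monomial $X_{1}\cdots X_{a}$ to $v^{a(a-1)/2}$, and $\sigma_{a}$ to $v^{a(a-1)/2}[e]!/([a]!\,[e-a]!)$. Hence
$$\mathbf{1}X_{1}\cdots X_{a}\,y=[a]!\,[e-a]!\ \mathbf{1}\sigma_{a}.$$
After specializing $v$ to $q$, the same identity holds with $\mathbf{1}$ replaced by any $m\in M^{+}$. In $k$ we have $[e]!=0$, so
$My\subseteq M^{-}$, while $[a]!\,[e-a]!\neq 0$. Thus $\sigma_{a}$ acts by zero on $V^{\otimes n}\otimes C$.

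It remains to treat $\sigma_{e}$. Up to a power of $q$, the product $J_{1}\cdots J_{r}$ is the full twist on $r$ strands. Hence
$\sigma_{e}$ is, up to a scalar, the product of the full twist on the last $e$ strands and the double braiding of the first $n$ strands
with the last $e$. The full twist acts on the simple module $C$ by a scalar. The braids which carry one strand past $e$ strands intertwine
the actions of $H_{e}$, so they induce maps $V\otimes C\rightarrow C\otimes V\rightarrow V\otimes C$. The composite is a scalar, because
$V\otimes C\cong L((e+1))$ is simple by \eqref{E:steinberg}. The double braiding on $V^{\otimes n}\otimes C$ is a nested composite of
$n$ such pairs of maps. Cancelling these from the inside, we see that it is a scalar too.
\end{proof}

\subsection{The Koszul algebra: } Fix $n$, and write $S=S_{n}$ and $z=z_{n}$. Let $K=S\oplus S\eps$ be the differential graded (dg)
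algebra in which $\eps$ has degree $-1$, commutes with $S$, and satisfies $\eps^{2}=0$ and $d\eps=z$. A dg $K$-module is a complex of
$S$-modules with an $S$-linear operator $\eps$ of degree $-1$ such that $\eps^{2}=0$ and $d\eps+\eps d=z$. An $S$-module annihilated by $z$
is a dg $K$-module concentrated in degree zero.

Let $\cD_{n}$ be the derived category of (arbitrary) dg $K$-modules with finite-dimensional total cohomology. For $Y,Y'$ in $\cD_{n}$ set
$$\E^{i}(Y,Y')=\Hom_{\cD_{n}}(Y,Y'[i]).$$
The symbols $[Y]$ and $\Ext_{S}^{i}(Y,Y')$ refer to the underlying complexes of $S$-modules. Since $K$ lives in non-positive degrees, the
usual truncation functors are available. So $\E^{i}(Y,Y')=0$ for $i\ll 0$, and each object is built from finitely many shifts of its
cohomology modules, which are annihilated by $z$. Hence $\cD_{n}$ is generated as a triangulated category by the $L(\lambda)$. By induction
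on the dominance order it is also generated by the $\Delta(\lambda)$.

For every dg module $Y$ there is a functorial exact sequence of dg modules
$$0\rightarrow Y[1]\rightarrow K\otimes_{S}Y\rightarrow Y\rightarrow 0,$$
in which the first map is $y\mapsto\eps\otimes y-1\otimes\eps y$. It is obtained from a sequence of $K$-bimodules, so its connecting maps
$u:Y\rightarrow Y[2]$ form an element of the graded centre of $\cD_{n}$. We have $\E^{i}(K\otimes_{S}Y,Y')=\Ext^{i}_{S}(Y,Y')$, and this
gives a long exact sequence
\begin{equation}\label{E:les}
\cdots\rightarrow\E^{i-2}(Y,Y')\xrightarrow{u}\E^{i}(Y,Y')\rightarrow\Ext^{i}_{S}(Y,Y')\rightarrow\E^{i-1}(Y,Y')\xrightarrow{u}\cdots .
\end{equation}
The space $\Ext^{\bullet}_{S}(Y,Y')$ is finite-dimensional. By the graded Nakayama lemma, $\E^{\bullet}(Y,Y')$ is therefore a finitely
generated $k[u]$-module.

\subsection{The periodic category: } Let $\cN_{n}$ be the thick subcategory of $\cD_{n}$ generated by the objects $K\otimes_{S}Y$, and let
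$\cT_{n}=\cD_{n}/\cN_{n}$ be the Verdier quotient.

\begin{prop}\label{P:periodic} Let $Y$ and $Y'$ be objects of $\cD_{n}$.
\begin{itemize}
\item[(a)] $\Hom_{\cT_{n}}(Y,Y'[i])$ is the part of degree $i$ of $\E^{\bullet}(Y,Y')[u^{-1}]$.
\item[(b)] If $\Ext^{\bullet}_{S}(Y,Y')=0$ then $\Hom_{\cT_{n}}(Y,Y'[i])=0$ for all $i$.
\item[(c)] $\dim\Hom_{\cT_{n}}(Y,Y')-\dim\Hom_{\cT_{n}}(Y,Y'[1])=\langle[Y],[Y']\rangle$.
\end{itemize}
\end{prop}

\begin{proof} (a) If $Z$ is in $\cN_{n}$ then $\E^{\bullet}(Z,Z')$ is bounded for every $Z'$, since this is true for the generators of
$\cN_{n}$. The space $\Hom_{\cT_{n}}(Y,Y')$ is the colimit of the spaces $\Hom_{\cD_{n}}(Y,Y'')$, taken over the morphisms
$s:Y'\rightarrow Y''$ whose cone lies in $\cN_{n}$. The morphisms $u^{j}:Y'\rightarrow Y'[2j]$ are among these, and we claim that they are
cofinal. Indeed, for $j$ large the composite of $u^{j}$ with $\operatorname{cone}(s)[-1]\rightarrow Y'$ is zero, so $u^{j}$ factors through
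$s$. Two such factorizations differ by a map $\operatorname{cone}(s)\rightarrow Y'[2j]$, and this is annihilated by a further power of $u$.

(b) By \eqref{E:les}, $u$ acts bijectively on $\E^{\bullet}(Y,Y')$. This module is bounded below, so it is zero.

(c) Decompose $\E^{\bullet}(Y,Y')$ into cyclic graded $k[u]$-modules. By \eqref{E:les}, a free summand with generator in degree $d$
contributes $(-1)^{d}$ to the Euler characteristic of $\Ext^{\bullet}_{S}(Y,Y')$, and a torsion summand contributes zero. Now use (a) and
\eqref{E:euler}.
\end{proof}

Taking $Y'=\nabla(\mu)$ in (c), we see that $[Y]$ depends only on the isomorphism class of $Y$ in $\cT_{n}$, and that it is additive on the
distinguished triangles of $\cT_{n}$.

\subsection{} The Weyl modules in a block of $S_{n}$ all have the same central character. The category $\cT_{n}$ also remembers the first
order term in \eqref{E:gamma}.

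\begin{thm}\label{T:decomposition} If $\gamma(\lambda)\neq\gamma(\mu)$ then $\Hom_{\cT_{n}}(\Delta(\lambda),\Delta(\mu)[i])=0$ for all $i$.
Every object $Y$ has a finite decomposition $Y\cong\bigoplus_{\gamma\in k}Y_{\gamma}$ in $\cT_{n}$ such that
$$[Y_{\gamma}]=\sum_{\gamma(\lambda)=\gamma}\langle[Y],s_{\lambda}\rangle\,s_{\lambda}.$$
\end{thm}

\begin{proof} Write $\widetilde{S}=\widetilde{S}_{n}$. Let $\widetilde{K}=\widetilde{S}\oplus\widetilde{S}\eps$ be the Koszul algebra with
$d\eps=\widetilde{z}_{n}-\omega_{\lambda}$. Then $\widetilde{K}/\pi\widetilde{K}=K$. The module $\Delta_{\cO}(\lambda)$ is a dg
$\widetilde{K}$-module which is free over $\cO$, so its derived base change to $K$ is $\Delta(\lambda)$. Thus
$$\E^{i}(\Delta(\lambda),\Delta(\mu))\cong\Hom_{D(\widetilde{K})}(\Delta_{\cO}(\lambda),\Delta(\mu)[i]).$$
Now $\widetilde{K}\otimes_{\widetilde{S}}\Delta_{\cO}(\mu)$ is a two-term complex whose differential is multiplication by
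$\omega_{\mu}-\omega_{\lambda}$. If $\gamma(\lambda)\neq\gamma(\mu)$, this scalar is $\pi$ times a unit by \eqref{E:gamma}. The natural map
$\widetilde{K}\otimes_{\widetilde{S}}\Delta_{\cO}(\mu)\rightarrow\Delta(\mu)$ is then a quasi-isomorphism of dg $\widetilde{K}$-modules. The
self-duality of the Koszul complex identifies $\widetilde{K}\otimes_{\widetilde{S}}-$ with $\Hom_{\widetilde{S}}(\widetilde{K},-)[1]$.
Therefore
$$\E^{i}(\Delta(\lambda),\Delta(\mu))\cong\Ext^{i+1}_{\widetilde{S}}(\Delta_{\cO}(\lambda),\Delta_{\cO}(\mu)),$$
and this is zero for $i\gg0$. The first assertion follows from Proposition~\ref{P:periodic}(a).

Let $\cT_{n,\gamma}$ be the triangulated subcategory of $\cT_{n}$ generated by the $\Delta(\lambda)$ with $\gamma(\lambda)=\gamma$. We have
shown that there are no non-zero morphisms between two different such subcategories. Hence the objects isomorphic to a sum
$\bigoplus Y_{\gamma}$, with $Y_{\gamma}$ in $\cT_{n,\gamma}$, form a triangulated subcategory. It contains every $\Delta(\lambda)$, so it is
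all of $\cT_{n}$. Finally, $[Y]=\sum[Y_{\gamma}]$, and $[Y_{\gamma}]$ is a combination of the $s_{\lambda}$ with $\gamma(\lambda)=\gamma$.
\end{proof}

\subsection{Rim hooks: } The set of \emph{beads} of $\lambda$ is $\cX(\lambda)=\{\lambda_{i}+N-i:\ 1\leq i\leq N\}$. For $0\leq j<e$, the set
$\{y:\ j+ey\in\cX(\lambda)\}$ is the set of beads of a partition $\lambda^{(j)}$. Its cardinality $N_{j}$ depends only on the $e$-core
$\kappa$ of $\lambda$. The $\lambda^{(j)}$ are the components of the $e$-quotient, and $w(\lambda)=\sum_{j}|\lambda^{(j)}|$.

Adding a rim hook of length $e$ means moving a bead from a position $x$ to a vacant position $x+e$. We call the class of $x$ modulo $e\ell$
the \emph{type} of the hook. If $x=j+ey$, the move adds a node of content $y-N_{j}+1$ to $\lambda^{(j)}$. So, once the core is fixed, the type
records the component $j$ together with the content of this node modulo $\ell$.

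By the Murnaghan--Nakayama rule, $p_{e}s_{\lambda}=\sum\pm s_{\mu}$, summed over the partitions $\mu$ obtained from $\lambda$ by adding a rim
hook of length $e$. Along a chain of such additions from $\kappa$ to $\mu$, the product of the signs depends only on $\mu$
\cite[Section 2.7]{JK}. We denote it by $\operatorname{sgn}(\mu)$.

\begin{lem}\label{L:hooks}
\begin{itemize}
\item[(a)] There is an injective function $g:\Z/e\ell\Z\rightarrow k$ such that adding a rim hook of type $x$ increases $\gamma$ by $g(x)$.
\item[(b)] Let $\lambda$ have core $\kappa$ and weight $w$, and suppose that each $\lambda^{(j)}$ is $\ell$-restricted. Then there are types
$x_{1},\dots,x_{w}$ with the following properties. The partition $\lambda$ can be obtained from $\kappa$ by adding rim hooks of these types in
this order, and every $\mu$ which can be so obtained satisfies $\mu\unrhd\lambda$.
\end{itemize}
\end{lem}

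\begin{proof} (a) The nodes of the hook have contents $x-N+1,\dots,x-N+e$, so the increase is $g(x)=\sum_{i=1}^{e}(x-N+i)\,a_{x-N+i}$. This
depends only on $x$ modulo $e\ell$. Each $a_{j}$ occurs in exactly one term, and the $a_{j}$ are independent over $\F_{\ell}$. By the Chinese
remainder theorem, $g(x)$ determines the set of these contents modulo $e\ell$. That set is a proper cyclic interval in $\Z/e\ell\Z$, so it
determines $x$.

(b) We use the following property of James's ladders (cf. \cite[Section 6]{LLT}, where the conjugate statement for $\ell$-regular partitions
is given). An $\ell$-restricted partition $\nu$ has a standard tableau such that every standard tableau with the same sequence of contents
modulo $\ell$ has shape $\unrhd\,\nu$. (If $|\nu|<\ell$, the sequence of contents modulo $\ell$ determines the tableau, so any tableau will do.)

Choose such a tableau for each $\lambda^{(j)}$. Build $\lambda^{(0)},\dots,\lambda^{(e-1)}$ one after another according to these tableaux, and
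let $x_{1},\dots,x_{w}$ be the types of the corresponding hooks. If $\mu$ is obtained from $\kappa$ with the same types, then
$|\mu^{(j)}|=|\lambda^{(j)}|$ and $\mu^{(j)}\unrhd\lambda^{(j)}$ for all $j$.

For partitions of equal size, dominance is the same as majorization of the sets of beads. By the Hardy--Littlewood--P\'olya theorem, it is
therefore equivalent to the inequality between the sums of $f$ over the two sets of beads, for all convex functions $f$. Given a convex $f$,
apply this to $\mu^{(j)}\unrhd\lambda^{(j)}$ and the convex function $y\mapsto f(j+ey)$. Summing over $j$ gives
$\sum_{\cX(\mu)}f\geq\sum_{\cX(\lambda)}f$. Hence $\mu\unrhd\lambda$.
\end{proof}

\subsection{} We can now prove the non-vanishing theorem for the $q$-Schur algebra.

\begin{thm}\label{T:nonvanishing} Let $e\geq 2$, and let $\lambda$ be a partition of $n$ with $e$-core $\kappa$ and weight $w$. If every
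component of the $e$-quotient of $\lambda$ is $\ell$-restricted, then
$$\Ext^{\bullet}_{S_{n}}(\Delta(\kappa)\otimes C^{\otimes w},L(\lambda))\neq0.$$
\end{thm}

\begin{proof} By Proposition~\ref{P:commute}, if $Y$ is an object of $\cD_{m}$, then $Y\otimes C$ with the operators $d\otimes1$ and
$\eps\otimes 1$ is an object of $\cD_{m+e}$. This exact functor commutes with the formation of $K\otimes_{S}Y$, so it takes $\cN_{m}$ into
$\cN_{m+e}$. It therefore induces a triangulated functor $\cT_{m}\rightarrow\cT_{m+e}$, and $[Y\otimes C]=p_{e}[Y]$.

Let $x_{1},\dots,x_{w}$ be as in Lemma~\ref{L:hooks}(b), and put $\gamma_{i}=\gamma(\kappa)+g(x_{1})+\dots+g(x_{i})$. Using
Theorem~\ref{T:decomposition}, define
$$Y_{0}=\Delta(\kappa),\qquad Y_{i}=(Y_{i-1}\otimes C)_{\gamma_{i}}\quad(1\leq i\leq w).$$
By induction, $Y_{w}$ is a direct summand of $\Delta(\kappa)\otimes C^{\otimes w}$ in $\cT_{n}$. The Murnaghan--Nakayama rule and
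Lemma~\ref{L:hooks}(a) give
$$[Y_{w}]=\sum_{\mu}\operatorname{sgn}(\mu)\,n_{\mu}\,s_{\mu},$$
where $n_{\mu}$ counts the ways of obtaining $\mu$ from $\kappa$ by adding hooks of types $x_{1},\dots,x_{w}$. Here $n_{\lambda}>0$, and
$n_{\mu}=0$ unless $\mu\unrhd\lambda$. On the other hand, $[L(\lambda)]-s_{\lambda}$ is a combination of the $s_{\mu}$ with $\mu\lhd\lambda$.
Thus
$$\langle[Y_{w}],[L(\lambda)]\rangle=\operatorname{sgn}(\lambda)\,n_{\lambda}\neq0 .$$
By Proposition~\ref{P:periodic}(c), there is a non-zero morphism in $\cT_{n}$ from $Y_{w}$ to a shift of $L(\lambda)$. The same is then true of
$\Delta(\kappa)\otimes C^{\otimes w}$, and the theorem follows from Proposition~\ref{P:periodic}(b).
\end{proof}

\section{Detecting complexity on Levi subgroups}

\subsection{The group $G_{e}$: } The algebra $A_{n}$ has finite global dimension, so Theorem~\ref{T:nonvanishing} produces only finitely many
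cohomology classes. The following computation shows how they are repeated in the cohomology of the group.

\begin{prop}\label{P:walk} Let $e\geq 2$, and let $P_{\bullet}$ be the minimal projective resolution of the trivial $kG_{e}$-module. There is a
bounded complex $Q$ of projective $A_{e}$-modules with the following properties.
\begin{itemize}
\item[(a)] $\bigoplus_{j\geq 0}Q[2ej]$ is a direct summand of $A_{e}\otimes_{kG_{e}}P_{\bullet}$.
\item[(b)] $H_{e}(Q)\cong H_{e+1}(Q)\cong\beta C$, and $Q$ has no other homology.
\end{itemize}
\end{prop}

\begin{proof} The principal block of $kG_{e}$ has cyclic defect groups. By \cite{FS2} its Brauer tree is a line. The vertices are, in order, the
unipotent characters $\chi_{0}=1,\chi_{1},\dots,\chi_{e-1}$ labelled by the hooks $(e-i,1^{i})$, followed by the exceptional vertex. Let
$\chi_{e}$ be the sum of the characters at this last vertex, and let $D_{i}$ be the simple module joining $\chi_{i}$ to $\chi_{i+1}$. Its
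projective cover $P(D_{i})$ lifts to a lattice with character $\chi_{i}+\chi_{i+1}$.

Green's walk around the tree \cite{Gr1} describes $P_{\bullet}$. It is periodic of period $2e$, and $P_{i}\cong P_{2e-1-i}\cong P(D_{i})$ for
$0\leq i<e$. For $0\leq i\leq e$, the syzygies $\Omega^{i}k$ and $\Omega^{2e-i}k$ are reductions of lattices with character $\chi_{i}$. In
particular, every composition factor of $\Omega^{e}k$ is $D_{e-1}$, while $\Omega^{e+1}k$ has the two composition factors $D_{e-2}$ and $D_{e-1}$.

As $e\geq2$, the order of $B_{e}$ is prime to $\ell$, so $k[G_{e}/B_{e}]$ is projective. Its component in the principal block has character
$$\sum_{i=0}^{e-1}\binom{e-1}{i}\chi_{i}=\sum_{i=0}^{e-2}\binom{e-2}{i}(\chi_{i}+\chi_{i+1}).$$
Hence $P(D_{i})$ is a summand of $k[G_{e}/B_{e}]$ exactly when $i\leq e-2$. In that case it is annihilated by $I=I_{e}$. The simple module
$\beta C$ lies in the principal block by (2.3.3). It is not a quotient of $k[G_{e}/B_{e}]$, because $(1^{e})$ is not a weight of $C$. So
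$\beta C=D_{e-1}$.

We claim that $IP_{e-1}=\Omega^{e}k$. The quotient $P_{e-1}/\Omega^{e}k$ embeds in $P_{e-2}$, so $IP_{e-1}\subseteq\Omega^{e}k$. The module
$P_{e-1}/IP_{e-1}$ is projective over $A_{e}$, so it embeds in a direct sum of copies of $k[G_{e}/B_{e}]$. Thus $D_{e-1}$ does not occur in its
socle, and its submodule $\Omega^{e}k/IP_{e-1}$ must be zero. This proves the claim.

It follows that the differential $d_{e}:P_{e}\rightarrow P_{e-1}$ induces the zero map on
$\overline{P}_{\bullet}=P_{\bullet}/IP_{\bullet}=A_{e}\otimes_{kG_{e}}P_{\bullet}$. By periodicity, so does $d_{e+2ej}$ for every $j\geq0$. Let
$Q$ be the part of $\overline{P}_{\bullet}$ in the degrees $e,\dots,3e-1$. Then (a) holds.

The complex $IP_{\bullet}$ is non-zero only in degrees congruent to $e-1$ or $e$ modulo $2e$. The kernel of $IP_{e}\rightarrow IP_{e-1}$ is
$IP_{e}\cap\Omega^{e+1}k$. This contains the socle $D_{e-1}$ of $P_{e}$ and has no composition factor $D_{e-2}$, so it equals $D_{e-1}$. Since
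$IP_{e}\cong IP_{e-1}$, the cokernel is $D_{e-1}$ as well. Now (b) follows from the isomorphisms
$H_{i}(\overline{P}_{\bullet})\cong H_{i-1}(IP_{\bullet})$ for $i\geq2$.
\end{proof}

\subsection{} We apply this to each factor of a Levi subgroup.

\begin{thm}\label{T:detect} Let $e\geq2$, let $\kappa$ be an $e$-core of size $r$, and let $n=r+ew$. If $Y$ is an $S_{n}$-module with
$\Ext^{\bullet}_{S_{n}}(\Delta(\kappa)\otimes C^{\otimes w},Y)\neq0$, then $c(\beta Y)\geq w$.
\end{thm}

\begin{proof} We may assume that $w\geq 1$. Let $H=G_{r}\times G_{e}^{w}$ and $M=\sR_{H}\beta Y$. For $0\leq a\leq w$ put
$$F_{a}=\RHom_{A_{H}}\big(W(\kappa)\boxtimes(\beta C)^{\boxtimes a}\boxtimes Q^{\boxtimes(w-a)},\,M\big).$$
By (2.3.1) and \eqref{E:adjoint}, the hypothesis says that $F_{w}\neq0$. Proposition~\ref{P:walk}(b) gives a distinguished triangle
$$\beta C[e+1]\rightarrow Q\rightarrow\beta C[e]\rightarrow\beta C[e+2].$$
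If $F_{a}=0$ for some $a<w$, this triangle shows that $F_{a+1}\cong F_{a+1}[2]$. The cohomology of $F_{a+1}$ is bounded, so $F_{a+1}=0$. It
follows that $F_{0}\neq0$; say $H^{i}(F_{0})\neq0$.

Since $W(\kappa)$ is a projective $kG_{r}$-module, $W(\kappa)\boxtimes P_{\bullet}^{\boxtimes w}$ is a projective resolution of the $kH$-module
$M'=W(\kappa)\boxtimes k$. As $M$ is an $A_{H}$-module, $\Ext^{\bullet}_{kH}(M',M)$ is the cohomology of
$$\Hom_{A_{H}}\big(W(\kappa)\boxtimes(A_{e}\otimes_{kG_{e}}P_{\bullet})^{\boxtimes w},\,M\big).$$
The complex $W(\kappa)\boxtimes Q^{\boxtimes w}$ is bounded and consists of projective $A_{H}$-modules, so it computes $F_{0}$. By
Proposition~\ref{P:walk}(a), the displayed complex therefore has the direct summand
$$\bigoplus_{j_{1},\dots,j_{w}\geq0}F_{0}[-2e(j_{1}+\dots+j_{w})].$$
Consequently,
$$\dim\Ext^{i+2es}_{kH}(M',M)\geq\binom{s+w-1}{w-1}\qquad\text{for all }s\geq0.$$
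By (2.1.3) and \eqref{E:HC} we obtain $c(\beta Y)\geq c(M)\geq w$.
\end{proof}

\subsection{Frobenius twists: } From now on $e\geq1$ is arbitrary. Let $\operatorname{Mir}_{n}\leq G_{n}$ be the mirabolic subgroup, that is, the
stabilizer of the row vector $(0,\dots,0,1)$. For $1\leq j\leq n$ let $U_{j}$ be the unipotent radical of the standard parabolic subgroup of type
$(n-j,1^{j})$. We use the decomposition into Bernstein--Zelevinsky derivatives, which is valid in characteristic $\ell\nmid q$
(cf. \cite[Chapter III, Section 1]{Vi}). For a $kG_{n}$-module $M$ it reads
$$M|_{\operatorname{Mir}_{n}}\cong\bigoplus_{j=1}^{n}\Ind_{G_{n-j}U_{j}}^{\operatorname{Mir}_{n}}M^{(j)} .$$
Here $U_{j}$ acts on $M^{(j)}$ by a linear character, and as a $kG_{n-j}$-module $M^{(j)}$ is a direct summand of $\sR_{G_{n-j}\times G_{j}}M$.

\begin{prop}\label{P:twist} Let $f=e\ell^{i}$ with $i\geq0$, and let $Y$ be an $S_{fm}$-module all of whose weights are divisible by $f$. Then
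$c(\beta Y)\leq m$. Equality holds if $(f^{m})$ is a weight of $Y$.
\end{prop}

\begin{proof} We prove the inequality by induction on $m$, the case $m=0$ being trivial. Put $n=fm$ and $M=\beta Y$. An elementary abelian
$\ell$-subgroup $E$ of $G_{n}$ acts on an irreducible subspace of $\F_{q}^{n}$ through a cyclic quotient. So a subgroup of index at most $\ell$ in
$E$ is conjugate to a subgroup of $\operatorname{Mir}_{n}$. By (2.1.1) and (2.1.2),
$$c(M)\leq1+c(M|_{\operatorname{Mir}_{n}})\leq1+\max_{1\leq j\leq n}c\big((\sR_{G_{n-j}\times G_{j}}M)|_{G_{n-j}}\big).$$
By \eqref{E:weights}, the $j$-th module on the right corresponds to an $S_{n-j}$-module whose weights are divisible by $f$. It is zero unless
$n-j=fm'$ with $m'<m$, and in that case its complexity is at most $m'$ by induction. Hence $c(M)\leq m$.

Suppose now that $(f^{m})$ is a weight of $Y$, and let $H=G_{f}^{m}$. By \eqref{E:weights}, $\sR_{H}M$ corresponds to a non-zero
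$S_{f}^{\otimes m}$-module whose only composition factor is $L((f))^{\boxtimes m}$. Simple modules for a quasi-hereditary algebra have no
self-extensions, so $\sR_{H}M$ is a direct sum of copies of $D((f))^{\boxtimes m}$. The simple module $D((f))$ lies in a block of positive defect,
and so it is not projective. Thus $c(M)\geq c(\sR_{H}M)\geq m$.
\end{proof}

\section{Applications}

\subsection{Simple modules: } We begin with the unipotent blocks. Neither $\ell$ nor the defect is restricted in the following theorem.

\begin{thm}\label{T:simple} Let $\lambda$ be a partition of $n$.
\begin{itemize}
\item[(a)] If every component of the $e$-quotient of $\lambda$ is $\ell$-restricted, then $c(D(\lambda))=w(\lambda)$. In particular this holds if
$w(\lambda)<\ell$.
\item[(b)] In the notation of \eqref{E:digits},
$$c(D(\lambda))=c(D(\lambda^{-}))+\sum_{i\geq0}|\lambda^{[i]}|.$$
If $e=1$ then the first term on the right is zero.
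\end{itemize}
\end{thm}

\begin{proof} (b) By \eqref{E:steinberg} and (2.3.1), the module $D(\lambda)$ is Harish-Chandra induced from the outer tensor product of
$D(\lambda^{-})$ and the $D(e\ell^{i}\lambda^{[i]})$. By \eqref{E:HC} and (2.1.2), its complexity is the sum of their complexities. The description
of the weights of $L(e\ell^{i}\lambda^{[i]})$ in Section 2.2, together with Proposition~\ref{P:twist}, gives
$c(D(e\ell^{i}\lambda^{[i]}))=|\lambda^{[i]}|$.

(a) If $e=1$, the hypothesis says that $\lambda=\lambda^{[0]}$, and the assertion is a case of (b). If $e\geq2$, then Theorems~\ref{T:nonvanishing}
and \ref{T:detect} give $c(D(\lambda))\geq w(\lambda)$. The opposite inequality follows from \eqref{E:bound} and (2.3.3). For the last assertion,
note that a partition of size less than $\ell$ is $\ell$-restricted.
\end{proof}

\subsection{Abelian defect groups: } To pass to arbitrary blocks we use the Jordan decomposition \cite{BR,BDR}. It states that every block of
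$kG_{n}$ is Morita equivalent to a unipotent block, with isomorphic defect groups, of a product $\prod_{i}GL_{n_{i}}(q^{d_{i}})$.

\begin{thm}\label{T:abelian} Let $\ell\nmid q$, and let $B$ be any block of $kGL_{n}(q)$, with defect group $D$. The following are equivalent.
\begin{itemize}
\item[(a)] $D$ is abelian.
\item[(b)] Every simple $B$-module has complexity $\operatorname{rank}D$.
\item[(c)] Every simple $B$-module $L$ satisfies $\cV_{GL_{n}(q)}(L)=\res^{*}(\cV_{D}(k))$.
\end{itemize}
\end{thm}

\begin{proof} We first prove that (a) and (b) are equivalent. By the Jordan decomposition and (2.1.2), we may replace $B$ by a tensor product of
unipotent blocks of general linear groups. Its simple modules are outer tensor products, and its defect group is a direct product. Complexity and
rank are both additive, and \eqref{E:bound} holds in each factor. So we may assume that $B$ is a unipotent block of $G_{n}$. Let $\kappa$ and $w$ be
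the core and the weight of the partitions $\lambda$ with $D(\lambda)$ in $B$.

If $D$ is abelian then $w<\ell$ by (2.3.3), and (b) follows from Theorem~\ref{T:simple}(a). If $D$ is not abelian then $w\geq\ell$. Let $\lambda$ be
obtained by adding $ew$ nodes to the first row of $\kappa$, so that $D(\lambda)$ lies in $B$. An $e$-core is $e$-restricted. Hence
$\lambda^{-}=\kappa$ and $\lambda^{[i]}=(w_{i})$, where $w=\sum_{i}w_{i}\ell^{i}$ is the expansion of $w$ in base $\ell$. As $D(\kappa)$ is projective,
Theorem~\ref{T:simple}(b) gives $c(D(\lambda))=\sum_{i}w_{i}<w$. Thus (b) fails.

The map $\res^{*}$ is finite, so $\res^{*}(\cV_{D}(k))$ is a closed set of dimension $\operatorname{rank}D$. Therefore (c) implies (b). Conversely,
suppose that (a) and (b) hold. Then $\cV_{D}(k)$ is irreducible, and so is its image. By \eqref{E:bound} this image contains $\cV_{GL_{n}(q)}(L)$,
which is a closed set of the same dimension. Hence the two are equal.
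\end{proof}

In particular, a block of $kGL_{n}(q)$ with non-cyclic abelian defect groups has no periodic simple modules. So the example of Lim and Tan recalled in
Section 1.1 has no counterpart for these groups. We also remark that for $\ell=2$ every power of $q$ has order one in $k^{\times}$. In that case
Theorem~\ref{T:simple}(b) and the Jordan decomposition give the complexity of every simple $kGL_{n}(q)$-module.

\subsection{Standard modules: } For symmetric groups in odd characteristic, a conjecture of the University of Georgia VIGRE Algebra Group predicts that
a Specht module has complexity equal to its weight unless its diagram is made of $\ell\times\ell$ squares. Hemmer \cite{He} proved that the complexity
does drop for these diagrams. The corresponding statement for $GL_{n}(q)$ holds without exceptions.

\begin{thm}\label{T:standard} For every prime $\ell\nmid q$ and every partition $\lambda$, we have $c(W(\lambda))=w(\lambda)$.
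\end{thm}

\begin{proof} Let $\lambda$ be a partition of $n$ with core $\kappa$ and weight $w$. By \eqref{E:bound} and (2.3.3) it suffices to show that
$c(W(\lambda))\geq w$. If $e=1$ this follows from Proposition~\ref{P:twist} with $f=1$, because $(1^{n})$ is a weight of $\Delta(\lambda)$.

Let $e\geq2$. By \eqref{E:euler}, the Euler characteristic of $\Ext^{\bullet}_{S_{n}}(\Delta(\kappa)\otimes C^{\otimes w},\Delta(\lambda))$ is
$\langle p_{e}^{w}s_{\kappa},s_{\lambda}\rangle$. This is $\operatorname{sgn}(\lambda)$ times the number of ways of building $\lambda$ from $\kappa$ by
adding rim hooks of length $e$, so it is not zero. Now apply Theorem~\ref{T:detect}.
\end{proof}

\end{document}
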